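# Orientational Disorder and the Continuum Percolation Threshold of Squares and Cubes: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that interpenetrating squares and cubes percolate at a lower density when randomly rotated than when aligned. We prove this in two cases: (i) weak orientational disorder in every dimension $d\ge2$, where the threshold falls by an amount of the order of the mean misalignment, and (ii) complete disorder for $d\ge9$. We also prove that the excluded volume rule is exact to first order for randomly oriented objects close to a sphere. For regular $n$-gons, the ratio of the randomly oriented to the aligned threshold is $1-\pi^2/(6n^2)+O(n^{-3})$ for even $n$ and $1+\pi^2/(12n^2)+O(n^{-3})$ for odd $n$. Finally, in high dimensions random orientation raises the critical number of bonds per cube, contrary to an expectation from excluded volume theory.

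## I. Introduction

In continuum models of porous media, objects are dropped at random and transport begins when overlapping objects form an infinite cluster [1]. The threshold depends on both their shape and their orientation. Baker, Paul, Sreenivasan and Stanley [2] estimated the critical covered fraction $\phi_c$ as $0.6666$ for aligned squares and $0.6254$ for randomly oriented squares, and as $0.2773$ and $0.2236$ for cubes. The best values we know of are now $0.66674349(3)$ and $0.62554075(4)$ for squares [3], and $0.27727(2)$ for aligned cubes [4].

This work supports two general statements:

(i) Rotating squares or cubes at random lowers the threshold [2,3,5].

(ii) The change is predicted by the excluded volume, because the critical number of bonds per object, $B_c$, depends only weakly on shape and orientation [2,5–7].

To our knowledge, the evidence for both is numerical or heuristic. The rigorous results closest to them are the following. Balister, Bollobás and Walters [8] reduced the thresholds of discs and aligned squares to finite problems, and obtained confidence intervals by simulation. Jonasson [9] compared aligned convex shapes. Broman [10] found the order of magnitude of the threshold for very long sticks, aligned or not. Penrose [11] proved that $B_c\to1$ for spheres as $d\to\infty$, and Dickson and Heydenreich [12] expanded $B_c$ for spheres and aligned cubes in that limit.

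Here we prove (i) for weak disorder in all dimensions, including two and three, and for complete disorder when $d\ge9$. We prove (ii) to first order about the sphere. No simulation is used and we give no new numerical estimates. Statement (i) for complete disorder in $2\le d\le8$ remains unproved.

## II. Methods

The objects are $x+Q_x$, where the centers $x$ form a Poisson process of density $\lambda$ in $\mathbb R^d$ and the $Q_x$ are independent copies of a random convex body $Q$. Two objects are bonded if they intersect, that is, if $y-x\in Q_x-Q_y$. Let $N_c\in(0,\infty)$ be the critical density [1]. For objects of volume $v$,

$$
\eta_c=vN_c,\qquad \phi_c=1-e^{-\eta_c},\qquad B_c=N_cV_{\rm ex},\qquad V_{\rm ex}=\langle|Q-Q'|\rangle . \tag{1}
$$

Brackets denote averages and $Q'$ is an independent copy of $Q$. "Randomly oriented" means rotated according to the uniform (Haar) measure. The superscripts $\parallel$, rand and $\circ$ refer to aligned objects, randomly oriented objects and spheres. In these three cases every object has mean number of neighbors $\lambda V_{\rm ex}$, and counting paths gives $B_c\ge1$.

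Our main tool compares a system with a nearby reference system. Let $K$ be a convex body symmetric about the origin. Aligned copies of $K$ have excluded region $M=2K$, and we call their critical density $N_0$. Suppose that

$$
(1-\delta)K\subset Q\subset(1+\delta)K,\qquad \delta=\delta(Q)\le\tfrac12,\qquad \sigma=\langle\delta^2\rangle . \tag{2}
$$

For $z\in\partial M$ put

$$
\rho(z)=\max\{r:rz\in Q-Q'\},\qquad \Gamma(z)=\langle\rho(z)\rangle-1 . \tag{3}
$$

Thus $\Gamma$ is the mean outward displacement of the boundary of the excluded region, and $|\rho-1|\le(\delta+\delta')/2$. Define the measure $\omega$ on $\partial M$ by $dy=r^{d-1}dr\,\omega(dz)$ for $y=rz$. Then

$$
V_{\rm ex}=\frac1d\int\langle\rho^d\rangle\,d\omega=|M|+\int\Gamma\,d\omega+O(\sigma). \tag{4}
$$

We write $\Gamma_\pm=\max(\pm\Gamma,0)$. The constants $c,C>0$, and those in $O(\cdot)$, depend only on $d$ and $K$.

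**Lemma.** *Under (2),*

$$
-C\Big(\int\Gamma_+\,d\omega+\sigma\Big)\le N_c-N_0\le C\Big(\int\Gamma_-\,d\omega+\sigma\Big). \tag{5}
$$

*If $K$ is a disc and the law of $Q$ is invariant under rotation by $2\pi/n$, then also*

$$
|N_c-N_0|\le C\Big(\Big|\int\Gamma\,d\omega\Big|+\sigma+\frac{\sqrt\sigma}{n}\Big). \tag{6}
$$

The proof compares two derivatives of a connection probability. This is the method of Aizenman and Grimmett [13], which Franceschetti, Penrose and Rosoman [14] used in the continuum. The additional step here is Eq. (9), which shows that the pivotal probability of a contact is insensitive to the two shapes involved. We use the Mecke and Margulis–Russo formulas for Poisson processes [15].

*Proof.* **Step 1: interpolation.** Give each pair of centers an independent label, uniform on $[0,1]$. If the label is at most $t$, bond the pair when $y-x\in Q_x-Q_y$. Otherwise bond it when $y-x\in M$. Then $t=0$ is the reference system and $t=1$ is the system of interest. Pairs with $y-x\in\frac12M$ are always bonded, and no bond is longer than $\ell=\max\{|y|:y\in\frac32M\}$.

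Call a center a *source* if $|x|<1$ and a *target* if $|x|>L$, where $L\ge2$. A *crossing* is a path from a source to a target. Its probability $\theta(\lambda,t)$ depends only on a bounded region and is smooth. The system percolates exactly when $\inf_L\theta>0$. Moreover,

$$
\partial_\lambda\theta=\int p(u)\,du ,
$$

where $p(u)$ is the probability that there is no crossing but adding an object at $u$ creates one.

By (2) and scaling, $2^{-d}N_0\le N_c\le2^dN_0$. We restrict $\lambda$ to $J=[2^{-d-1}N_0,2^{d+1}N_0]$. All estimates below are uniform in $\lambda\in J$, $t$ and $L$.

**Step 2: local changes.** Divide space into cubic cells of volume $v_0$ and diameter less than $1/2$, so small that centers in the same or adjacent cells are always bonded. To *fill around $x$* is to add an independent, uniformly placed object to each empty cell that meets the ball of radius $3\ell+2$ about $x$. Let $\Psi(x)$ be the probability that there is no crossing before filling and there is one afterwards.

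Suppose a crossing can be created by adding centers within distance $2\ell$ of $x$, with any bonds of length at most $\ell$ attached to them. Then filling also creates one. Indeed, after filling, all centers in these cells belong to one cluster, which contains every original neighbor of the added centers. This cluster contains a source if an added center is a source, and a target if an added center is a target.

Now fill the cells one at a time. Filling one cell multiplies the law of the configuration by a density of at most $1+1/(\lambda v_0)$, and the number of cells is bounded. Summing over the step at which the crossing first appears gives

$$
\Psi(x)\le C\int_{|u-x|\le3\ell+3}p(u)\,du . \tag{7}
$$

Hence, if a set $S$ meets each ball of radius $3\ell+3$ in volume at most $s$, then

$$
\int_S\Psi\,dx\le Cs\,\partial_\lambda\theta . \tag{8}
$$

In particular $\int\Psi\,dx\le C\partial_\lambda\theta$.

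**Step 3: pivotal contacts.** For $|y|\le\ell$, add objects of shapes $Q$ and $Q'$ at $x$ and $x+y$, bonded to the other objects as in Step 1. Let $w(x,y;Q,Q')$ be the probability that there is a crossing if these two are declared bonded to each other, and none if they are not. By Step 2, $w\le\Psi(x)$. We claim that for $|y|,|y_0|\le\ell$,

$$
\int\big|w(x,y;Q,Q')-w(x,y_0;K,K)\big|\,dx\le Cs\,\partial_\lambda\theta,\qquad s=\delta+\delta'+|y-y_0| . \tag{9}
$$

Use the same Poisson configuration and labels for both terms. The two pivotal events can differ for only two reasons.

First, $x+y$ and $x+y_0$ may differ in being a source or a target. Such $x$ form a set of volume $O(s)$ in each ball of radius $3\ell+3$, so (8) bounds their contribution.

Second, some third object may be bonded differently to the added pair in the two cases. For any given shape and labels, its center must lie in a set of volume $O(s)$ within distance $2\ell$ of $x$. Apply the Mecke formula to this object, so that it becomes a third added center. If either pivotal event occurs, the remaining configuration has no crossing, but acquires one on filling around $x$. This last event is independent of the shape and labels of the third object. The contribution at $x$ is therefore at most $Cs\Psi(x)$, and (9) follows.

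For $z\in\partial M$ define $W(z)=\frac12\lambda^2\int w(x,z;K,K)\,dx$. We have shown that

$$
0\le W(z)\le C\partial_\lambda\theta,\qquad |W(z)-W(z')|\le C|z-z'|\,\partial_\lambda\theta . \tag{10}
$$

**Step 4: integration.** Russo's formula for the labels, followed by the Mecke formula, gives

$$
\partial_t\theta=\frac{\lambda^2}2\Big\langle\iint\big(\mathbf 1[y\in Q-Q']-\mathbf 1[y\in M]\big)\,w(x,y;Q,Q')\,dx\,dy\Big\rangle .
$$

Write $y=rz$. The integrand vanishes unless $r$ lies between $1$ and $\rho(z)$, an interval of length at most $(\delta+\delta')/2$. Using (9) with $y_0=z$, and $(\rho^d-1)/d=\rho-1+O((\rho-1)^2)$, we obtain

$$
\partial_t\theta=\int W\,\Gamma\,d\omega+O(\sigma)\,\partial_\lambda\theta . \tag{11}
$$

By (10), $\partial_t\theta\ge-b\,\partial_\lambda\theta$ with $b=C(\int\Gamma_-d\omega+\sigma)$. Thus $\theta(\lambda+bt,t)$ is nondecreasing in $t$. Letting $L\to\infty$ and then $\lambda\downarrow N_0$ gives $N_c\le N_0+b$. If this path leaves $J$, the bound already follows from $N_c\le2^dN_0$. The lower bound in (5) is obtained in the same way from the path $(\lambda-bt,t)$ with $b=C(\int\Gamma_+d\omega+\sigma)$.

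In the setting of (6), $W$ is invariant under rotation by $2\pi/n$. By (10) it differs from a constant by $O(1/n)\,\partial_\lambda\theta$. Since $|\Gamma|\le\sqrt\sigma$, Eq. (11) shows that $|\partial_t\theta|$ is at most $\partial_\lambda\theta$ times the right side of (6). Integrating as before proves (6). ∎

## III. Results

### A. Squares and Cubes with Weak Disorder

Let $K=[-\frac12,\frac12]^d$, and let each cube be rotated by an independent copy of a random rotation $R$. We measure the disorder by the mean misalignment $\Delta=\langle|R-R'|\rangle$, where $|\cdot|$ is the Frobenius norm.

**Theorem 1.** *For each $d\ge2$ there is $\varepsilon>0$ such that, for every distribution of rotations with $|R-R'|\le\varepsilon$ almost surely,*

$$
c\Delta\le\eta_c^\parallel-\eta_c\le C\Delta,\qquad c\Delta\le V_{\rm ex}-2^d\le C\Delta . \tag{12}
$$

Alignment is thus a strict local maximum of the threshold among all orientation distributions. The drop in the threshold is of the same order as the gain in excluded volume.

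*Proof.* The constants in this proof do not depend on $\varepsilon$, provided it is small. Rotate the whole system so that the identity minimizes $\langle|R-S|^2\rangle$ over rotations $S$, and put $A=R-I$. Comparison with $S=R'$ gives $\langle|A|^2\rangle\le\langle|R-R'|^2\rangle\le\varepsilon\Delta\le\varepsilon^2$, and hence $|A|\le2\varepsilon$. Minimality implies that $\langle R\rangle$ is symmetric. Since $A+A^T=-A^TA$, we have

$$
\langle|A|^2\rangle\le\varepsilon\Delta,\qquad |\langle A\rangle|\le\tfrac12\varepsilon\Delta,\qquad \sum_i|A_{ii}|=\tfrac12|A|^2 . \tag{13}
$$

It follows that the numbers $m_i=\sum_{j\ne i}\langle|A_{ij}-A'_{ij}|\rangle$ satisfy $\Delta/2\le\sum_im_i\le C\Delta$.

The idea is that rotation pushes the faces of the excluded region outward on average, so the objects can be shrunk slightly at little cost. Fix $\tau\in[0,1]$ and put

$$
D={\rm diag}(1-\tau m_i),\qquad Q=DRK=(I+H)K,\qquad H=DA+D-I .
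$$

This system is the image of the original one under $D$. Its critical density $N_c$ therefore satisfies $\eta_c=N_c\det D$. Also $\delta\le C|H|$, so $\sigma\le C\langle|H|^2\rangle\le C\varepsilon\Delta$.

Take $z$ on the face $z_i=1$ of $M=[-1,1]^d$; the opposite face is equivalent by symmetry. Let $r_z=\min_{j\ne i}(1-|z_j|)$ and $h=|H|+|H'|$. Define $q$ by $q_i=0$ and $q_j=\frac14r_z\,{\rm sgn}(H_{ij}-H'_{ij})$ for $j\ne i$. The points $p=z/2+q$ and $p'=z/2-q$ lie on a face of $K$, at distance at least $r_z/4$ from its boundary. Decompose $Hp+H'p'=\beta z+u$ with $u_i=0$. Then $|u|\le Ch$ and

$$
\beta=\tfrac12\big((H+H')z\big)_i+\tfrac14r_z\sum_{j\ne i}|H_{ij}-H'_{ij}| .
$$

If $r_z\ge Ch$, then $p-u\in K$, so $Q+Q'=Q-Q'$ contains

$$
(I+H)(p-u)+(I+H')p'=(1+\beta)z-Hu .
$$

This set is convex and contains $M/2$, and $|Hu|\le Ch^2$. Hence $\rho(z)\ge1+\beta-Ch^2$. If $r_z<Ch$, we use instead $|\rho-1|\le Ch$ and $|\beta|\le Ch$.

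By (13), $\langle H\rangle=D-I+O(\varepsilon\Delta)$. Moreover $H-H'=D(A-A')$, and the diagonal entries of $D$ are at least $1/2$. Averaging gives

$$
\Gamma(z)\ge m_i\Big(\frac{r_z}8-\tau\Big)-C\varepsilon\Delta-C\big\langle h\,\mathbf 1[r_z<Ch]\big\rangle . \tag{14}
$$

The set where $r_z<s$ has measure at most $Cs$. Therefore $\int\Gamma_-d\omega\le C(\tau^2+\varepsilon)\Delta$. Since $\det D\le e^{-\tau\Delta/2}\le1-\tau\Delta/4$, Eq. (5) yields

$$
\eta_c\le\Big(1-\frac{\tau\Delta}4\Big)\Big(\eta_c^\parallel+C(\tau^2+\varepsilon)\Delta\Big).
$$

Choosing first $\tau$ and then $\varepsilon$ small gives $\eta_c\le\eta_c^\parallel-c\Delta$.

For the remaining bounds take $\tau=0$. By (13), $|\Gamma|\le C\langle|A|\rangle\le C(\Delta+|\langle A\rangle|)\le C\Delta$. By (14), $\int\Gamma\,d\omega\ge c\Delta$. Equations (4) and (5) complete the proof. ∎

Sreenivasan *et al.* [5] simulated squares whose angles are uniform in $[-\theta_\mu,\theta_\mu]$. Theorem 1 shows that the threshold of this model has a linear cusp at $\theta_\mu=0$. Their estimates $1.098$, $1.071$ and $1.046$ at $\theta_\mu=0$, $\pi/32$ and $\pi/16$ are consistent with such a cusp.

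### B. Nearly Round Objects

When the objects are close to spheres, the Lemma applies to complete disorder, and it gives exact coefficients.

**Theorem 2.** *(a) Let $d\ge2$. If a convex body lies between concentric spheres of radii $1-\delta$ and $1+\delta$, with $\delta$ small, then*

$$
|B_c^{\rm rand}-B_c^\circ|\le C\delta^2 . \tag{15}
$$

*(b) For regular $n$-gons,*

$$
\frac{\eta_c^{\rm rand}}{\eta_c^\circ}=1-\frac{\pi^2}{6n^2}+O(n^{-4}),\qquad
\frac{\eta_c^\parallel}{\eta_c^\circ}=\begin{cases}1+O(n^{-3}),&n\text{ even},\\[2pt] 1-\dfrac{\pi^2}{4n^2}+O(n^{-3}),&n\text{ odd}.\end{cases} \tag{16}
$$

*(c) There is $n_0$ such that $\eta_c^{\rm rand}<\eta_c^\circ$ for every planar convex body, other than a disc, with $n$-fold rotational symmetry for some $n\ge n_0$.*

*Proof.* (a) Take $K$ to be the unit ball. Since $B_c$ is scale invariant, we may rescale the body by a factor $1+O(\delta)$ so that $V_{\rm ex}=|M|$. Then $\sigma=O(\delta^2)$, and (4) gives $\int\Gamma\,d\omega=O(\delta^2)$. By isotropy $\Gamma$ is constant, so $\Gamma=O(\delta^2)$. Now (5) gives (15).

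(b) A regular $n$-gon has $\delta=O(n^{-2})$, so $B_c^{\rm rand}=4\eta_c^\circ+O(n^{-4})$. The same rescaling, with (6) in place of (5), gives $B_c^\parallel=4\eta_c^\circ+O(n^{-3})$.

It remains to divide by $V_{\rm ex}/v$. A randomly oriented convex body of area $v$ and perimeter $P$ has $V_{\rm ex}=2v+P^2/2\pi$ [16]. For the $n$-gon,

$$
\frac{V_{\rm ex}}v=2+\frac{2n}\pi\tan\frac\pi n=4+\frac{2\pi^2}{3n^2}+O(n^{-4}).
$$

For aligned polygons, $V_{\rm ex}/v=4$ when $n$ is even. When $n$ is odd, $Q-Q$ is the regular $2n$-gon with the same side, and $V_{\rm ex}/v=4/[1-\tan^2(\pi/2n)]$. These values give (16).

(c) Normalize the perimeter to $2\pi$, and write the support function about the center of symmetry as $1+f$. Then $f$ has mean zero and period $2\pi/n$, and $\delta=\max|f|$. The area is $v=\pi-\alpha$, where by Wirtinger's inequality

$$
\alpha=\tfrac12\int_0^{2\pi}(\dot f^2-f^2)\ge\tfrac38\int_0^{2\pi}\dot f^2 .
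$$

Thus $\alpha>0$ unless the body is a disc. Since $f$ vanishes in each period, $\delta\le\frac1{2n}\int_0^{2\pi}|\dot f|$, and the Schwarz inequality gives $\delta^2\le5\alpha/n^2\le5\pi/n^2$. So (a) applies for large $n$. With $V_{\rm ex}=4v+2\alpha$ it gives

$$
\frac{\eta_c^{\rm rand}}{\eta_c^\circ}\le\frac{1+C\alpha/n^2}{1+\alpha/2\pi},
$$

which is less than 1 when $n$ is large. ∎

By (16), complete disorder lowers the threshold of regular polygons for all large even $n$, and raises it for all large odd $n$. Although (16) is only asymptotic, its leading terms give $\eta_c^{\rm rand}/\eta_c^\parallel=0.897$ at $n=4$, against the measured $0.894$ [3]. Part (c) proves, for this class of shapes, the conjecture of Torquato and Jiao [7] that spheres have the highest threshold among convex objects.

### C. Higher Dimensions

We return to unit cubes, now with complete disorder. Let $\kappa_k$ be the volume of the unit ball in $\mathbb R^k$. The principal kinematic formula [16] gives

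$$
V\equiv V_{\rm ex}^{\rm rand}=\sum_{k=0}^d\binom dk\frac{\kappa_k\kappa_{d-k}}{\kappa_d}. \tag{17}
$$

This equals $2+8/\pi$ for $d=2$ and $11$ for $d=3$; for $d\ge4$ it differs from the expression proposed in Ref. [7]. The middle term shows that $V\ge8^{d/2}e^{-o(d)}$.

Below, $u$ and $v$ denote cubes $(x,R)$, integrated with respect to $dx\,dR$.

**Theorem 3.** *For every $d\ge9$,*

$$
\eta_c^{\rm rand}\le\frac{5.1}{V}<0.77\times2^{-d}<\min(\eta_c^\parallel,\eta_c^\circ). \tag{18}
$$

*Proof.* We apply the second moment method to directed paths, as Cox and Durrett [17] did on the lattice. Let $p(u,v)=2/V$ if the two cubes intersect and the center of $v$ has the larger first coordinate, and let $p(u,v)=0$ otherwise. The set $RK+R'K$ is centrally symmetric, and for every $R$ its volume $V(R,R')$ has average $V$ over $R'$. Hence $\int p(u,v)\,dv=1$. Write $p_a$ for the $a$-step kernel.

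Add a cube $u_0$, and put $Z_n=\lambda^{-n}\sum\prod_{i=1}^np(u_{i-1},u_i)$, where the sum is over cubes $u_1,\dots,u_n$ of the system. Then $\langle Z_n\rangle=1$. Two directed paths visit their common cubes in the same order. Classifying pairs of paths by these cubes, and using the Mecke formula, gives

$$
\langle Z_n^2\rangle\le\sum_{j\ge0}(S/\lambda)^j,\qquad S=\sup_u\sum_{a,b\ge1}\int p_a(u,v)\,p_b(u,v)\,dv .
$$

If $\lambda>S$, then $Z_n>0$ with probability at least $1-S/\lambda$ for every $n$. Thus $N_c\le S$.

The $(a,b)$ term is an integral over closed chains of $k=a+b$ cubes. Call their orientations $R_0,R_1,\dots,R_k=R_0$, with $R_0$ fixed. For given orientations, the integral over positions is $(2/V)^k$ times a convolution, evaluated at the origin, of $k$ indicator functions. The corresponding sets have volumes $V_i/2$, where $V_i=V(R_{i-1},R_i)$. The sharp Young inequality [18] states that

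$$
(f_1*\cdots*f_k)(0)\le\gamma_k^{d/2}\prod_i\|f_i\|_{k/(k-1)},\qquad \gamma_k=\frac{k^{k-2}}{(k-1)^{k-1}} .
$$

Next, $\prod_iV_i^{(k-1)/k}=\prod_j(\prod_{i\ne j}V_i)^{1/k}$. Each inner product corresponds to an open chain, so its average over $R_1,\dots,R_{k-1}$ is $V^{k-1}$. By Hölder's inequality, the $(a,b)$ term is at most $2\gamma_k^{d/2}/V$. Therefore

$$
B_c^{\rm rand}\le2\sum_{k\ge2}(k-1)\gamma_k^{d/2}. \tag{19}
$$

Since $\gamma_k\le1$, the right side decreases with $d$. At $d=9$ the terms $k=2,3,4,5$ are at most $1$, $0.55$, $0.29$ and $0.16$. As $\gamma_k\le e/k$, the remaining terms add up to at most $e^{9/2}\int_{11/2}^\infty x^{-7/2}dx<0.51$. Hence $B_c^{\rm rand}<5.1$.

At $d=9$, Eq. (17) gives

$$
V=2\big(1+9\cdot\tfrac{315}{128}+36\cdot\tfrac92+84\cdot\tfrac{105}{16}+126\cdot\tfrac{63}8\big)>6.7\times2^9 .
$$

The ratio $V/2^d$ is the mean of $\kappa_k\kappa_{d-k}/\kappa_d$ over a binomial $k$. Because $\kappa_{m+1}/\kappa_m$ decreases with $m$, this quantity does not decrease when $(d,k)$ is replaced by $(d+1,k)$ or $(d+1,k+1)$. So $V>6.7\times2^d$ for all $d\ge9$. Finally, $B_c\ge1$ gives $\eta_c^\parallel,\eta_c^\circ\ge2^{-d}$. ∎

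For aligned cubes, Dickson and Heydenreich [12] proved that $B_c^\parallel=1+(3/4)^d+O((2/3)^d)$ as $d\to\infty$. Since $(3/4)^2=0.5625$, the next result shows that random orientation increases $B_c$.

**Theorem 4.** *For all sufficiently large $d$,*

$$
B_c^{\rm rand}\ge1+0.563^{\,d/2}>B_c^\parallel . \tag{20}
$$

*Proof.* **Step 1: loops raise $B_c$.** Let $\chi(u,v)$ be the indicator that two cubes intersect, and let $\chi_2(u,v)=\int\chi(u,u')\chi(u',v)\,du'\le V$. Put

$$
q=V^{-3}\int\chi_2(u,v)^2\,dv\le1,\qquad m=\lambda\int\big(1-e^{-\lambda\chi_2(u,v)}\big)\,dv .
$$

By invariance under rigid motions, neither depends on $u$.

Consider self-avoiding paths of $2k$ steps from a given cube, and record only every second cube. The omitted cubes are distinct, so the van den Berg–Kesten inequality for Poisson processes [19] bounds the mean number of recorded sequences by $m^k$. Hence there is no percolation if $m<1$.

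For $0\le x\le2$ we have $1-e^{-x}\le x-x^2/6$. At $\lambda V=1+q/20$ this gives $m\le(1+q/20)^2(1-q/6)<1$. Thus

$$
B_c^{\rm rand}\ge1+q/20 . \tag{21}
$$

Let $f(z)$ be the probability that $z\in RK+R'K$, divided by $V$. This is a radial probability density. At each wave vector, the spatial Fourier transform of $\chi$ is a symmetric kernel in $(R,R')$ with mean value $V\hat f$. The Hilbert–Schmidt norm of its square is therefore at least $V^2\hat f^2$. Plancherel's theorem gives

$$
q\ge V\|f*f\|_2^2 . \tag{22}
$$

**Step 2: the size of the excluded region.** We show that

$$
\int|z|^2f(z)\,dz\le sd+2,\qquad s=\frac13+\frac1{2\pi}=0.49248\ldots \tag{23}
$$

The region $RK+R'K$ is a sum of $2d$ centered unit segments. Their directions, the columns of $R$ and $R'$, are almost surely in general position. Let $h_F$ be the distance from the origin to the plane of a facet $F$. By the divergence theorem,

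$$
d\,|RK+R'K|=\sum_Fh_F|F|,\qquad (d+2)\int_{RK+R'K}|z|^2dz=\sum_Fh_F\int_F|z|^2 . \tag{24}
$$

Each facet is a parallelotope spanned by $k$ columns of $R$ and $d-1-k$ columns of $R'$. Condition on these columns. This fixes $|F|$ and, after a choice of sign, the unit normal $\nu$. The center of $F$ is $b+b'$, where $b=\frac12\sum{\rm sgn}(e\cdot\nu)\,e$ is a sum over the other $j=d-k$ columns $e$ of $R$, and $b'$ is the same sum over the other $j'=k+1$ columns of $R'$. Put $\beta=b\cdot\nu$ and $\beta'=b'\cdot\nu$. Then $h_F=\beta+\beta'$, and the mean of $|z|^2$ over $F$ is

$$
\frac{d-1}{12}+\frac{d+1}4+2\,b\cdot b' .
$$

Up to signs, the remaining columns of $R$ and of $R'$ are independent uniform orthonormal bases of two subspaces containing $\nu$. By reflection symmetry the mean of $b$ given $\beta$ is $\beta\nu$, and likewise for $b'$.

The variable $2\beta$ is the sum of the absolute coordinates of a uniform unit vector in $\mathbb R^j$. Hence $\langle\beta^2\rangle=\frac14[1+2(j-1)/\pi]$. The Poincaré inequality on the sphere gives ${\rm Var}\,\beta\le j/[4(j-1)]\le\frac12$ for $j\ge2$, and $\beta$ is constant for $j=1$. It follows that

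$$
\langle h_F\,b\cdot b'\rangle=\langle\beta\beta'(\beta+\beta')\rangle\le\big(\langle\beta\rangle\langle\beta'\rangle+\tfrac12\big)\langle h_F\rangle ,
$$

$$
2\langle\beta\rangle\langle\beta'\rangle\le\langle\beta^2\rangle+\langle\beta'^2\rangle=\frac12+\frac{d-1}{2\pi} .
$$

So $\langle h_F\int_F|z|^2\rangle\le(sd+2)|F|\langle h_F\rangle$. Averaging, summing over facets and using (24) proves (23).

**Step 3: the loop probability.** Let $X$ and $X'$ be independent with density $f$. By (23) and Markov's inequality, both have squared length at most $0.493\,d$ with probability bounded away from zero as $d\to\infty$. Independently of the lengths, the cosine of the angle between them is at most $-1/3$ with probability $(8/9)^{d/2}e^{o(d)}$.

On these events $|X+X'|^2\le\frac43(0.493\,d)$. The ball so defined has volume $(\frac43\cdot2\pi e\cdot0.493)^{d/2}e^{o(d)}$. The Schwarz inequality on this ball, with (22) and $V\ge8^{d/2}e^{-o(d)}$, gives

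$$
q\ge\left[\frac{8\,(8/9)^2}{\frac43\cdot2\pi e\cdot0.493}\right]^{d/2}e^{-o(d)}=(0.56302\ldots)^{d/2}e^{-o(d)} .
$$

Together with (21), this proves (20). ∎

## IV. Discussion

Excluded volume theory estimates the threshold from $N_c=B_c/V_{\rm ex}$, with $B_c$ taken from a simpler shape [6,7]. Table I collects what is proved here about this estimate.

**Table I.** Effect of orientational disorder on the threshold and on $B_c$.

| Object | $d$ | Disorder | Result |
|---|---|---|---|
| Squares, cubes | $\ge2$ | weak | $\eta_c^\parallel-\eta_c$ and $V_{\rm ex}-2^d$ are both of order $\Delta$ |
| Within $\delta$ of a sphere | $\ge2$ | complete | $B_c=B_c^\circ+O(\delta^2)$ |
| $n$-gons, $n$ even | 2 | complete | $\eta_c^{\rm rand}/\eta_c^\parallel=1-\pi^2/(6n^2)+O(n^{-3})$ |
| $n$-gons, $n$ odd | 2 | complete | $\eta_c^{\rm rand}/\eta_c^\parallel=1+\pi^2/(12n^2)+O(n^{-3})$ |
| Cubes | $\ge9$ | complete | $\eta_c^{\rm rand}<0.77\,\eta_c^\parallel$ |
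| Cubes | large | complete | $B_c^{\rm rand}>B_c^\parallel$ |

Equation (11) explains why the theory works. To first order, both the threshold and the excluded volume respond only to the mean displacement $\Gamma$. The threshold weights it by the pivotal probability $W$, whereas the excluded volume weights it uniformly. For spheres $W$ is uniform, so $B_c$ is stationary. For cubes $W$ need not be uniform across a face, and we obtain agreement only up to constant factors.

Nonparallel objects were expected to have a lower $B_c$ than parallel ones [6]. Baker *et al.* [2] found the opposite for cubes and regarded this as surprising. The same increase appeared for squares once their excluded area was corrected from $4.084$ to $4.546$ [5]. Theorem 4 shows rigorously that the expectation is false in high dimensions. Its proof also suggests a reason: rotation makes the excluded region rounder, which favors short loops and hence redundant bonds.

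The range of Theorems 1 and 2 is not numerically explicit, because the constants from Eq. (7) are large. In particular, we do not claim that Theorem 2 covers the square itself. A proof that $\eta_c^{\rm rand}<\eta_c^\parallel$ for completely disordered squares and cubes in $2\le d\le8$ remains open.

## References

[1] R. Meester and R. Roy, *Continuum Percolation* (Cambridge University Press, 1996).

[2] D. R. Baker, G. Paul, S. Sreenivasan, and H. E. Stanley, Phys. Rev. E **66**, 046136 (2002). Values are quoted from the March 2002 preprint, arXiv:cond-mat/0203235.

[3] S. Mertens and C. Moore, Phys. Rev. E **86**, 061109 (2012).

[4] Z. Koza, G. Kondrat, and K. Suszczyński, "Percolation of overlapping squares or cubes on a lattice," arXiv:1606.07969.

[5] S. Sreenivasan, D. R. Baker, G. Paul, and H. E. Stanley, "The approximate invariance of the average number of connections for the continuum percolation of squares at criticality," arXiv:cond-mat/0205665.

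[6] I. Balberg, C. H. Anderson, S. Alexander, and N. Wagner, Phys. Rev. B **30**, 3933 (1984).

[7] S. Torquato and Y. Jiao, Phys. Rev. E **87**, 022111 (2013).

[8] P. Balister, B. Bollobás, and M. Walters, Random Struct. Algorithms **26**, 392 (2005).

[9] J. Jonasson, Ann. Probab. **29**, 624 (2001).

[10] E. I. Broman, "Higher-dimensional stick percolation," arXiv:2111.01520.

[11] M. D. Penrose, Ann. Appl. Probab. **6**, 528 (1996).

[12] M. Dickson and M. Heydenreich, "Expansion of the critical intensity for the random connection model," arXiv:2309.08830. For cubes see Corollary 1.7.

[13] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[14] M. Franceschetti, M. D. Penrose, and T. Rosoman, J. Stat. Phys. **142**, 460 (2011).

[15] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[16] R. Schneider and W. Weil, *Stochastic and Integral Geometry* (Springer, 2008).

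[17] J. T. Cox and R. Durrett, Math. Proc. Cambridge Philos. Soc. **93**, 151 (1983).

[18] W. Beckner, Ann. Math. **102**, 159 (1975); H. J. Brascamp and E. H. Lieb, Adv. Math. **20**, 151 (1976).

[19] J. van den Berg, J. Appl. Probab. **33**, 420 (1996).
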